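\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}

\title{\bf A Short Proof That Almost All\\ Palindromes Are Composite}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that, in any fixed base, the proportion of primes among the
palindromes up to $x$ is $O(1/\log\log x)$. This contains the theorem
of Banks, Hart and Sakata that almost all palindromes are composite,
including their quantitative bound. The proof is self-contained and
uses neither exponential sums nor sieve estimates.
\end{abstract}

\section{Introduction}

Throughout, $g\ge 2$ is a fixed integer. A positive integer with $L$
digits in base $g$, say
$$
n=\sum_{k=0}^{L-1}a_kg^k,\qquad 0\le a_k<g,\quad a_{L-1}\ne 0,
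$$
is a {\it palindrome\/} if $a_k=a_{L-1-k}$ for every $k$. We write
$\cP_L$ for the set of $L$-digit palindromes and $\cP(x)$ for the set of
palindromes not exceeding $x$. Implied constants, and the meaning of
``large'', depend on $g$ alone.

Banks, Hart and Sakata~\cite[Theorem~5.1]{BHS} proved that the
proportion of primes in $\cP(x)$ is $O(\log\log\log x/\log\log x)$.
In this note we give a short proof of a slightly stronger estimate,
namely (see Theorem~\ref{thm:main})
$$
\#\{n\in\cP(x)\,|\,\text{$n$ is prime}\}
=O\left(\frac{\#\cP(x)}{\log\log x}\right),\qquad x\to\infty.
$$

The argument of~\cite{BHS} has three stages: a bound for exponential
sums over $\cP_L$, a transfer of equidistribution from $\cP_L$ to
$\cP(x)$, and Brun's sieve. Col~\cite{Col} later reduced the proportion
to $O(1/\log x)$, the conjectured order, by sieving with an
equidistribution estimate that holds on average over moduli up to a
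power of $x$; Tuxanidy and Panario~\cite{TP} extended that range of
moduli to $x^{1/5-\varepsilon}$. Both papers require a much finer study
of the exponential sums, and we do not recover Col's bound here.

We view the digits of a palindrome as the steps of a random walk
modulo~$q$. Ordinary base $g$ expansion shows that every residue is a
signed sum of $O(\log q)$ of the step sizes, and the triangle inequality
then forces the walk to spread out quickly. This works for a modulus as
large as the product of the primes between $g+1$ and $L^{1/6}$. With
that one modulus no sieve is needed: it is enough to count reduced
residue classes, as in the classical proof that the primes have density
zero. Since we only want an upper bound, the passage from $\cP_L$ to
$\cP(x)$ comes down to summing a geometric series.

The ingredients have the following sources. Lemma~\ref{lem:contract} is
a form of the standard bound for the spectral gap of a random walk on a
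finite group in terms of the diameter; see Aldous~\cite{Al} and Diaconis
and Saloff-Coste~\cite{DSC}. The identity~(\ref{eq:identity}) is used to
bound exponential sums in~\cite[\S5]{TP}, where the argument is credited
to Mauduit and Rivat. Markov chains have been applied to integers with
restricted digits by Saavedra-Araya~\cite{SA}. The closest earlier
result is Col's pointwise bound for exponential sums over
palindromes~\cite{Col} (see also~\cite{TP}), which yields
equidistribution for a wider range of moduli than that of
Proposition~\ref{prop:classes}. Our contribution is the direct proof of
that proposition and its use with a single modulus in place of the
sieve. No result from these papers is assumed below.

\section{Preliminary Estimates}

Let $q\ge 2$ be an integer. For $f:\Z/q\Z\to\R$, put
$\|f\|=\big(\sum_t f(t)^2\big)^{1/2}$, and for $w\in\Z$ define the
translation $T_w$ and the average $A_w$ by
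$$
(T_wf)(t)=f(t-w),\qquad A_wf=\frac1g\sum_{a=0}^{g-1}T_{aw}f.
$$
Translations commute and are isometries. Hence the operators $A_w$
commute and satisfy $\|A_wf\|\le\|f\|$. They also fix constant functions
and preserve the sum $\sum_t f(t)$.

\begin{lem}
\label{lem:contract}
Suppose that every integer is congruent modulo $q$ to a sum of at most
$D$ terms taken from the integers $\pm v_0,\ldots,\pm v_m$, repetitions
being allowed. If $\sum_t f(t)=0$, then
$$
\|A_{v_0}\cdots A_{v_m}f\|^2\le\left(1-\frac1{g^2D^2}\right)\|f\|^2.
$$
\end{lem}

\begin{proof}
Put $\Delta(s)=\|f-T_sf\|$, which depends only on $s$ modulo $q$.
Because translations are isometries,
$$
\Delta(-s)=\Delta(s),\qquad \Delta(s+s')\le\Delta(s)+\Delta(s').
$$
The $q$ translates of $f$ add up to zero, so
$f=\frac1q\sum_{s=0}^{q-1}(f-T_sf)$, and therefore $\Delta(s)\ge\|f\|$
for some $s$. Writing this $s$ as in the hypothesis, we find
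$v\in\{v_0,\ldots,v_m\}$ with $\Delta(v)\ge\|f\|/D$. Now
$$
\|f\|^2-\|A_vf\|^2
=\frac1{g^2}\sum_{0\le a<b<g}\|T_{av}f-T_{bv}f\|^2
\ge\frac{\Delta(v)^2}{g^2}\ge\frac{\|f\|^2}{g^2D^2}.
$$
Here the equality is checked by expanding the squares, and the first
inequality keeps only the term $(a,b)=(0,1)$. As the operators commute,
we may apply $A_v$ first, and the others do not increase the norm.
\end{proof}

In an $L$-digit palindrome, the digit $a_k$ and its mirror image
together carry the weight
$$
w_k=g^k+g^{L-1-k}.
$$

\begin{lem}
\label{lem:weights}
Let $\gcd\big(q,g(g^2-1)\big)=1$ and $q\le g^m$, and let
$0\le j<L-m$. Then every integer is congruent modulo $q$ to a sum of at
most $g^2m$ terms taken from $\pm w_j,\ldots,\pm w_{j+m}$.
\end{lem}

\begin{proof}
Neighboring weights satisfy
\begin{equation}
\label{eq:identity}
gw_{k+1}-w_k=(g^2-1)g^k.
\end{equation}
Since $(g^2-1)g^j$ is invertible modulo $q$, any integer $s$ is
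congruent to $(g^2-1)g^jb$ for some $b$ with $0\le b<q\le g^m$. Write
$b=\sum_{i=0}^{m-1}b_ig^i$ with $0\le b_i<g$. By~(\ref{eq:identity}),
$$
s\equiv\sum_{i=0}^{m-1}b_i\,(gw_{j+i+1}-w_{j+i})\pmod q,
$$
and the right side is a sum of at most $m(g-1)(g+1)$ terms of the
required kind.
\end{proof}

\section{Distribution of Palindromes}

\begin{prop}
\label{prop:classes}
Let $L$ be large, and let $q$ be an integer with
$2\le q\le g^{L^{1/5}}$ and $\gcd\big(q,g(g^2-1)\big)=1$. Then for
every $t\in\Z$,
$$
\#\{n\in\cP_L\,|\,n\equiv t\pmod q\}\le\frac{2\,\#\cP_L}{q}.
$$
\end{prop}

\begin{proof}
Put $K=\lfloor L/2\rfloor-1$. Choose $n\in\cP_L$ uniformly at random,
and write
$$
n=r+a_1w_1+\cdots+a_Kw_K,
$$
where $r$ is the contribution of the two outer digits and, if $L$ is
odd, of the middle digit. The variables $r,a_1,\ldots,a_K$ are
independent, and each of $a_1,\ldots,a_K$ is uniform on
$\{0,\ldots,g-1\}$. Let $\mu(t)$ and $\nu(t)$ be the probabilities that
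$n\equiv t$ and that $r\equiv t$ modulo $q$, respectively. Adding
$a_kw_k$ has the effect of applying $A_{w_k}$ to the distribution. Hence
$\mu=A_{w_1}\cdots A_{w_K}\nu$, and so
$$
\mu-1/q=A_{w_1}\cdots A_{w_K}(\nu-1/q).
$$
The function $\nu-1/q$ has sum zero, and
$\|\nu-1/q\|^2=\|\nu\|^2-1/q\le 1$.

Let $m=\lceil L^{1/5}\rceil$, so that $q\le g^m$. The indices
$1,\ldots,K$ contain $J=\lfloor K/(m+1)\rfloor$ disjoint blocks of $m+1$
consecutive integers. By Lemma~\ref{lem:weights}, we can apply
Lemma~\ref{lem:contract} with $D=g^2m$ to each block in turn, while the
leftover operators do not increase the norm. Thus
$$
\|\mu-1/q\|^2\le\left(1-\frac1{g^6m^2}\right)^{J}
\le\exp\left(-\frac{J}{g^6m^2}\right).
$$
As $L\to\infty$ we have $J\sim m^4/2$, so for large $L$ the right side
is at most $g^{-2m}\le q^{-2}$. In particular, $\mu(t)\le 2/q$ for
every $t$.
\end{proof}

\section{Prime Palindromes}

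\begin{thm}
\label{thm:main}
For all large $x$,
$$
\#\{n\in\cP(x)\,|\,\text{\rm $n$ is prime}\}
=O\left(\frac{\#\cP(x)}{\log\log x}\right),
$$
with an implied constant depending on $g$ alone.
\end{thm}

\begin{proof}
Let $L$ be large, and put
$$
y=L^{1/6},\qquad Q=\prod_{g+1<p\le y}p,
$$
where $p$ denotes a prime. Then $Q$ is coprime to $(g-1)g(g+1)$, and
$2\le Q\le y^y\le g^{L^{1/5}}$. From Euler's inequality
$$
\prod_{p\le y}\left(1-\frac1p\right)^{-1}\ge\sum_{k\le y}\frac1k\ge\log y,
$$
we see that the number $\varphi(Q)$ of reduced residue classes
modulo $Q$ satisfies
$$
\frac{\varphi(Q)}Q=\prod_{g+1<p\le y}\left(1-\frac1p\right)
=O\left(\frac1{\log L}\right).
$$
A prime in $\cP_L$ is at least $g^{L-1}>y$, so it lies in one of these
classes. Proposition~\ref{prop:classes} therefore gives
\begin{equation}
\label{eq:length}
\#\{n\in\cP_L\,|\,\text{$n$ is prime}\}
\le\varphi(Q)\,\frac{2\,\#\cP_L}Q
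=O\left(\frac{\#\cP_L}{\log L}\right).
\end{equation}

Now define $N$ by $g^{N-1}\le x<g^N$, and note that
$\#\cP_L=(g-1)g^{\lceil L/2\rceil-1}$ has exact order $g^{L/2}$. We
use~(\ref{eq:length}) for $N/2<L\le N$ and count all of $\cP_L$ for
$L\le N/2$. Summing the two geometric series, we obtain
$$
\#\{n\in\cP(x)\,|\,\text{$n$ is prime}\}
=O\left(\frac{g^{N/2}}{\log N}+g^{N/4}\right)
=O\left(\frac{g^{N/2}}{\log N}\right).
$$
Since $\cP_{N-1}\subset\cP(x)$, we have $g^{N/2}=O(\#\cP(x))$, and
since $\log N=\log\log x+O(1)$, this is the stated bound.
\end{proof}

\section{Remarks and Open Problems}

Theorem~\ref{thm:main} is as much as this use of a single modulus can
give. The conclusion of Proposition~\ref{prop:classes} forces
$q\le 2\,\#\cP_L$, and for all such $q$ the classical bound
$q/\varphi(q)=O(\log\log 3q)$ shows that $\varphi(q)/q$ is at least a
constant times $1/\log L$. Widening the range of $q$ would therefore not
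improve the order of~(\ref{eq:length}).

In the other direction, every base has infinitely many palindromes with
at most six prime factors~\cite{TP} and infinitely many square-free
palindromes~\cite{JK}; see also~\cite{Tu}. As far as we know, there is
no base in which the prime palindromes have been shown to be infinite in
number.

\end{document}
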